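\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HFr}{HF_{\mathrm{red}}}
\numberwithin{equation}{section}

\title[Reflectively cosmetic surgeries]{On reflectively cosmetic surgeries along slopes of opposite signs for knots in $S^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify reflectively cosmetic surgeries along slopes of opposite signs, provided one of the denominators exceeds a constant that does not depend on the knot. The slopes must be $\pm p/q$, and the knot must be amphicheiral unless $p=1$. For $p=1$ the knots are exactly those built from a link with a cyclic orientation reversing symmetry. We also show that, over all non-trivial knots, only finitely many pairs of slopes $r>0>r'$ with $r+r'\neq 0$ can be reflectively cosmetic.
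\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^{3}$ with exterior $E(K)$, and let $S^{3}(K,r)$ be the oriented 3-manifold produced by Dehn surgery of slope $r$. The symbol $\cong$ stands for an orientation preserving homeomorphism, and $-M$ is $M$ with its orientation reversed. A pair of distinct slopes $r,r'$ is \emph{purely cosmetic} if $S^{3}(K,r)\cong S^{3}(K,r')$. It is \emph{reflectively cosmetic}, or \emph{chirally cosmetic}, if $S^{3}(K,r)\cong -S^{3}(K,r')$.

The cosmetic surgery conjecture says that a non-trivial knot has no purely cosmetic pair. The papers \cite{nw,han,dlm} reduced it to the slopes $\pm2$, and a proof of the remaining case has been announced in \cite{oai}. We will not use the conjecture.

Reflectively cosmetic pairs do exist. An amphicheiral knot has the pair $(r,-r)$ for every $r$, and the $(2,k)$-torus knots have pairs of slopes of the same sign (see \cite{iis1}). Slopes of the same sign can occur only for an L-space knot or its mirror image \cite{os2}. This paper is about slopes of opposite signs. Since the numerator of a slope is the order of the first homology, the relation to be studied is
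\begin{equation}
\label{eqn:main}
S^{3}(K,p/q)\cong -S^{3}(K,-p/q'), \qquad p,q,q'>0,\quad \gcd(p,q)=\gcd(p,q')=1.
\end{equation}
Replacing $K$ by its mirror image exchanges the roles of $q$ and $q'$.

Ito \cite{it1} derived constraints on (\ref{eqn:main}) from the LMO invariant, and they led him to ask whether $K$ must be amphicheiral when $q=q'$. Ichihara, Ito and Saito \cite{iis2} conjectured that (\ref{eqn:main}) never holds for a non-trivial knot when $q\neq q'$. These problems have been settled for particular families of knots \cite{iis1,iis2,it2,it3,va}. For a given hyperbolic knot, Futer, Purcell and Schleimer \cite{fps} confine the exceptions to a finite set of slopes, which depends on the knot through its systole and volume. In the other direction, Ren \cite{ren} recently constructed infinite families of reflectively cosmetic surgeries on chiral hyperbolic knots. Thus amphicheirality is not the whole story.

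We determine all solutions of (\ref{eqn:main}) with a large denominator, uniformly in the knot. Call $K$ \emph{$q$-cyclic} if there are
\begin{itemize}
\item[--] a link $L_1\cup\dots\cup L_n$ in an integral homology sphere $\Sigma$, with $n$ odd and all linking numbers zero, and
\item[--] an orientation reversing homeomorphism $\varphi$ of $\Sigma$ with $\varphi(L_{j+1})=L_j$ for all $j\in\Z/n$,
\end{itemize}
such that surgery on $L_1,\dots,L_{n-1}$, with slope $(-1)^{n-j}/q$ on $L_j$, turns $(\Sigma,L_n)$ into $(S^3,K)$. The case $n=1$ gives the amphicheiral knots.

\begin{theorem}
\label{theorem:main}
There is a constant $C$ with the following property. Let $K$ be any non-trivial knot in $S^3$, and assume that $\max(q,q')\geq C$. Then (\ref{eqn:main}) holds if and only if $q=q'$ and either
\begin{enumerate}
\item[(i)] $K$ is amphicheiral, or
\item[(ii)] $p=1$ and $K$ is $q$-cyclic.
\end{enumerate}
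\end{theorem}

The next theorem is used in the proof, and has no assumption on the size of the denominators. Here $a_2(K)$ is the coefficient of $z^2$ in the Conway polynomial.

\begin{theorem}
\label{theorem:floer}
Assume that a non-trivial knot $K$ satisfies (\ref{eqn:main}) with $q>q'$.
\begin{enumerate}
\item[(i)] For every $r>0$ the reduced Heegaard Floer homology of $S^3(K,r)$ is supported in even degree. Moreover $a_2(K)\geq0$.
\item[(ii)] We have $q-q'<p<36q'^{3}$, $q<7q'^{2}$ and $q'\geq2$.
\end{enumerate}
\end{theorem}

Together they prove the conjecture of Ichihara, Ito and Saito apart from finitely many pairs of slopes.

\begin{corollary}
\label{corollary:finite}
There is a finite set $\mathcal{F}$ of pairs of non-integral slopes with the following property. If $(r,r')$ is a reflectively cosmetic pair of a non-trivial knot and $r>0>r'$, then $r'=-r$ or $(r,r')\in\mathcal{F}$.
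\end{corollary}

The alternative (ii) of Theorem \ref{theorem:main} is needed for each $q$.

\begin{theorem}
\label{theorem:example}
For every $q\geq1$ there are infinitely many $q$-cyclic knots that are not amphicheiral.
\end{theorem}

The existence of chiral knots with reflectively cosmetic surgeries of this kind should be compared with Ren's examples \cite{ren}, which came first and with which Theorem \ref{theorem:example} may overlap. Links with a symmetry permuting their components are also a standard source of knots that share a surgery \cite{br,hpw}. We include a proof in order to get the exact answer to Ito's question for large denominators.

\begin{corollary}
\label{corollary:ito}
Let $r=p/q>0$ with $q\geq C$. The relation $S^3(K,r)\cong -S^3(K,-r)$ forces $K$ to be amphicheiral if and only if $p\neq1$.
\end{corollary}

The proof of Theorem \ref{theorem:main} starts from the method of \cite{bhw,la2,fps}. A large denominator makes the slope long, so the core of the surgery is a short geodesic. If it is the shortest one, then the homeomorphism preserves it. However, $E(K)$ may contain arbitrarily many geodesics that are as short as the core, and this is why earlier bounds depend on the knot.

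We follow the core under the homeomorphism and drill out its images one at a time. Each drilling changes the geometry slightly, and the number of steps is unbounded. The errors do not accumulate, because every cusp created in this way takes part in a filling that gives $S^3$. This restores the same length estimate after each step. The process ends in a manifold with an orientation reversing symmetry, and the action of this symmetry on homology gives the theorem.

We have not computed $C$, and we do not settle the case of denominators below $C$. The homological part of the argument works whenever $q\geq2$, which suggests a corrected form of Ito's question.
\[ \mbox{\emph{If} } S^{3}(K,r)\cong -S^{3}(K,-r) \mbox{ \emph{and neither} } r \mbox{ \emph{nor} } 1/r \mbox{ \emph{is an integer, is} } K \mbox{ \emph{amphicheiral?}} \]

\section{Rational surgery formulae and long slopes}
\label{section:prelim}

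This section collects the results on Floer homology and hyperbolic Dehn filling that we need.

\subsection{Heegaard Floer homology}

We use coefficients in $\Z/2$. For a rational homology sphere $Y$, we normalize the $\Z/2$-grading of $HF^+(Y)$ so that the towers are even. Duality gives
\begin{equation}
\label{eqn:dual}
\dim \HFr^{\mathrm{odd}}(-Y)=\dim \HFr^{\mathrm{even}}(Y).
\end{equation}

By \cite[Proposition 9.6]{os2}, in the form given in \cite{han,bs}, there are integers $r_0$ and $\hat\nu$, depending on $K$, such that
\begin{equation}
\label{eqn:rank}
\dim \widehat{HF}(S^3(K,p/q))=qr_0+|p-q\hat\nu| \qquad (p\neq0,\ q>0).
\end{equation}
This dimension is at least $|p|$ and has the parity of $p$. Hence $r_0-|\hat\nu|$ is a non-negative even integer. For a non-trivial knot $r_0>0$, and $r_0=|\hat\nu|$ exactly when $K$ or its mirror image is an L-space knot. Formula (\ref{eqn:rank}) was applied to reflectively cosmetic surgeries in \cite{iis2,va}, and we use the following result of Varvarezos.

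\begin{theorem}[\cite{va}]
\label{theorem:va}
A non-trivial L-space knot has no reflectively cosmetic pair of slopes of opposite signs.
\end{theorem}

Let $s(q,p)$ be the Dedekind sum. The Casson--Walker invariant $\lambda_{CW}$ changes sign with the orientation, and for $p>0$ it satisfies \cite{bl}
\begin{equation}
\label{eqn:CW}
\lambda_{CW}(S^3(K,p/q))=\frac{q}{p}a_2(K)-\frac12 s(q,p).
\end{equation}
For $Y=S^3(K,1)$ the correction term $d(Y)$ is non-positive, and \cite{os1} gives
\begin{equation}
\label{eqn:casson}
a_2(K)=\lambda_{CW}(Y)=\chi(\HFr(Y))-\tfrac12 d(Y).
\end{equation}

\begin{lemma}
\label{lemma:parity}
There is an integer $\alpha(K)\geq0$ such that, for all coprime $p,q>0$,
\[ \dim \HFr^{\mathrm{odd}}(S^3(K,p/q))=q\,\alpha(K)=\dim \HFr^{\mathrm{even}}(S^3(K,-p/q)). \]
\end{lemma}

\begin{proof}
By \cite{os2}, the group $HF^+(S^3(K,\pm p/q))$ is the homology of the mapping cone of a map $D\colon\mathbb{A}\to\mathbb{B}$. Here $\mathbb{A}$ is a direct sum of $q$ copies of each complex $A^+_k$ $(k\in\Z)$, and $\mathbb{B}$ is a direct sum of copies of $B^+$. The group $H_*(B^+)$ is a single tower. The group $H_*(A_k^+)$ is a tower plus a finite dimensional module, which vanishes for large $|k|$. The components of $D_*$ are homogeneous and send towers onto towers. The map $D_*$ is surjective for the positive slope, and its cokernel is infinite dimensional in each $\mathrm{Spin}^c$ structure for the negative slope (see \cite{nw,ga}).

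Let $O_k\subset H_*(A_k^+)$ be the part whose parity is opposite to that of the tower, and put $\alpha(K)=\sum_k\dim O_k$. The copies of the $O_k$ span a subspace $O\subset H_*(\mathbb{A})$ of dimension $q\,\alpha(K)$. By parity, $D_*$ vanishes on $O$.

For the positive slope $HF^+=\ker D_*$. Its towers lie in the parity of the towers of $H_*(\mathbb{A})$, so its odd part is $O$. This gives the first equality.

For the negative slope the towers of $HF^+$ lie in the parity of $\operatorname{coker}D_*$, which in the cone is also the parity of $O$. So there is an exact sequence
\[ 0\to \operatorname{coker}D_*\to HF^{+,\mathrm{even}}\to O\to0 \]
of $\Z/2[U]$-modules. The cokernel is a quotient of a sum of towers, so $U$ acts surjectively on it, while a power of $U$ annihilates $O$. Hence $\HFr^{\mathrm{even}}$ is isomorphic to $O$.
\end{proof}

\subsection{Long slopes and simplicial volume}

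In this subsection, 3-manifolds are compact, connected and oriented, and their boundaries are possibly empty unions of tori. We call a manifold \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. We write $X(\sigma)$ for the Dehn filling of $X$ along a slope $\sigma$. When we list one slope for each boundary torus, $*$ means that the torus is left unfilled.

Let $\vol X$ be the simplicial volume of $X$, scaled to agree with the volume when $X$ is hyperbolic. We use the following properties \cite{gr,so,th}. Simplicial volume is subadditive under gluing along tori, and additive if the tori are incompressible. It vanishes on Seifert manifolds, so it does not increase under Dehn filling. Finally, a map of pairs $(X,\partial X)\to(X',\partial X')$ of degree $m$ gives $\vol X\geq|m|\vol X'$.

We call $X$ \emph{admissible} if it is irreducible with incompressible boundary, it has a hyperbolic JSJ piece, and each boundary torus lies in a hyperbolic JSJ piece. Note that $S^3$ is not admissible. For a slope $\sigma$ on $\partial X$, let $|\sigma|$ be its \emph{normalized length}, namely its length on a horospherical torus of that piece divided by the square root of the area of the torus. The distance between two slopes on the same torus satisfies
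\begin{equation}
\label{eqn:distance}
\Delta(\sigma,\tau)\leq|\sigma||\tau|.
\end{equation}

\begin{lemma}
\label{lemma:six}
Let $X$ be admissible, with $n$ boundary tori.
\begin{enumerate}
\item[(i)] If any number of boundary tori are filled along slopes of normalized length greater than $7$, the result is admissible. Its JSJ pieces are the fillings of those of $X$.
\item[(ii)] $\vol X\geq\frac{\sqrt3}{4}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each cusp take the horospherical torus whose shortest essential loop has length $1$. These tori bound embedded cusp neighborhoods with disjoint interiors \cite{ad}. Each torus has area at least $\sqrt3/2$, so each neighborhood has volume at least $\sqrt3/4$. This gives (ii). The slopes in (i) have length greater than $7(\sqrt3/2)^{1/2}>6$. By the 6-theorem \cite{ag,la1} and geometrization, the filled pieces are hyperbolic.
\end{proof}

Part (i) is useful to us because it does not depend on the number of filled cusps. We also need the universal filling and drilling estimates of Hodgson and Kerckhoff \cite[Theorems 1.2 and 5.12]{hk}. See \cite[Sections 5 and 6]{fps} for geodesic links and for manifolds with further cusps.

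\begin{theorem}[\cite{hk,fps}]
\label{theorem:HK}
There are positive continuous functions $a_-,a_+,b$ on $[8,\infty)$, tending to $0$ at infinity, such that the following hold for every hyperbolic 3-manifold $N$.
\begin{enumerate}
\item[(i)] Let $\sigma$ be a slope and $m$ a positive integer with $x=m|\sigma|\geq8$. The orbifold $N_m(\sigma)$, obtained from $N(\sigma)$ by giving the core the cone angle $2\pi/m$, is hyperbolic, and
\[ a_-(x)\leq\vol N-\vol N_m(\sigma)\leq a_+(x). \]
When $m=1$ the core is a geodesic of length at most $b(x)$.
\item[(ii)] For each $\varepsilon>0$ there is $\ell>0$, independent of $N$, such that the exterior of a geodesic link in $N$ of total length at most $2\ell$ is hyperbolic, with volume at most $\vol N+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lemma:drop}
There is $\delta>0$ such that $\vol X(\sigma)\leq\vol X-\delta$ whenever $X$ is admissible and $|\sigma|\leq7$.
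\end{lemma}

\begin{proof}
Let $\delta$ be the minimum of $a_-$ on $[8,15]$. Let $N$ be the piece containing $\sigma$, and choose $m$ with $8\leq m|\sigma|\leq15$. By Selberg's lemma, the orbifold $N_m(\sigma)$ has a manifold cover of some finite degree $k$. This cover maps with degree $k$ to the underlying manifold $N(\sigma)$. Hence
\[ \vol N(\sigma)\leq\vol N_m(\sigma)\leq\vol N-\delta. \]
Now glue back the other pieces and use subadditivity.
\end{proof}

We fix the following constants, in this order.
\begin{itemize}
\item[--] Choose $\varepsilon>0$ with $3\varepsilon<\delta$ and $2\varepsilon<\sqrt3/4$.
\item[--] Choose $\ell$ as in Theorem \ref{theorem:HK} (ii). By the Margulis lemma, we may take it so small that two simple closed geodesics of length at most $\ell$ are equal or disjoint.
\item[--] Choose $x_0\geq8$ so that $a_+(x)\leq\varepsilon$ and $b(x)\leq\ell$ for all $x\geq x_0$, and put $C_0=7x_0$.
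\end{itemize}

\subsection{JSJ pieces of knot exteriors}

Let $K$ be non-trivial. The \emph{outer piece} $P$ is the JSJ piece of $E(K)$ that contains $\partial E(K)$. It is hyperbolic, a torus knot exterior, a cable space or a composing space \cite{bu}.

In the last case $K$ is composite and the fiber slope on $\partial E(K)$ is $\infty$. If $P$ is a cable space, then $K$ is a cable, with winding number $w\geq2$, of a non-trivial knot $K_0$, and the fiber slope is a non-zero integer multiple $f$ of $w$. In that case $P(r)$ is a Seifert manifold with incompressible boundary when $\Delta(r,f)\geq2$, and $S^3(K,r)\cong S^3(K_0,r/w^2)$ when $\Delta(r,f)=1$ \cite{go}.

Let $t(M)$ be the number of JSJ tori of $M$. Recall that a family of disjoint incompressible tori that cuts $M$ into hyperbolic and Seifert pieces contains the JSJ tori, up to isotopy.

\begin{lemma}
\label{lemma:count}
If $K$ is non-trivial and $r$ has denominator at least $C_0$, then $t(S^3(K,r))\leq t(E(K))$.
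\end{lemma}

\begin{proof}
If $P$ is hyperbolic, then $|\infty|\leq7$ by Lemma \ref{lemma:six}. So $|r|\geq C_0/7>7$ by (\ref{eqn:distance}), and $P(r)$ is hyperbolic. If $K$ is a torus knot, then $S^3(K,r)$ is a Seifert manifold. If $P$ is a composing space, or a cable space with $\Delta(r,f)\geq2$, then $P(r)$ is a Seifert manifold with incompressible boundary. The inequality follows in all these cases. Since $r$ is not an integer, the only other case is a cable with $\Delta(r,f)=1$. Then $r/w^2$ has a larger denominator than $r$, and we use induction on $t(E(K))$.
\end{proof}

\section{Proof of Theorems}

We begin with the constraints from Floer homology.

\begin{proof}[Proof of Theorem \ref{theorem:floer}]
(i): By (\ref{eqn:main}), (\ref{eqn:dual}) and Lemma \ref{lemma:parity}, we have $q\,\alpha(K)=q'\alpha(K)$. Thus $\alpha(K)=0$, which is the first assertion. Then (\ref{eqn:casson}) gives $a_2(K)\geq0$.

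(ii): Put $e=q-q'>0$. By (\ref{eqn:rank}),
\[ qr_0+|p-q\hat\nu|=q'r_0+|p+q'\hat\nu|. \]
If $\hat\nu\leq0$, the left side is the larger one, because $r_0>0$. So $\hat\nu\geq1$, and Theorem \ref{theorem:va} gives $r_0\geq\hat\nu+2$.

If $p\leq q\hat\nu$, the equation reads $e(r_0+\hat\nu)=2p$, so $e(\hat\nu+1)\leq p\leq q\hat\nu$. If $p>q\hat\nu$, it reads $e(r_0-\hat\nu)=2q'\hat\nu$. In both cases $e\leq q'\hat\nu$ and $e\hat\nu<p$. Therefore
\begin{equation}
\label{eqn:e}
e<p,\qquad e^2<q'p.
\end{equation}

Next, (\ref{eqn:CW}) and (i) give
\begin{equation}
\label{eqn:dedekind}
s(q,p)-s(q',p)=\frac{2e}{p}a_2(K)\geq0.
\end{equation}
We use the reciprocity law and the standard bound \cite{rg}:
\[ 12s(q,p)+12s(p,q)=\frac pq+\frac qp+\frac1{pq}-3,\qquad |12s(p,q)|\leq\frac{(q-1)(q-2)}{q}\leq q-1. \]
With (\ref{eqn:e}) and (\ref{eqn:dedekind}) they give
\[ 0\leq-\frac{ep}{qq'}+\frac ep+(q-1)+(q'-1)<-\frac{ep}{qq'}+q+q', \]
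that is, $ep<qq'(q+q')$.

If $e\leq q'$, this gives $p<6q'^3$. If $e>q'$, then $q<2e$ and $q+q'<3e$, so $p<6q'e<6q'\sqrt{q'p}$. In either case $p<36q'^3$, and then $e<6q'^2$ by (\ref{eqn:e}). So $q<7q'^2$.

Finally, recall that $s(q,p)=\sum_{k\bmod p}(\!(k/p)\!)(\!(qk/p)\!)$. By the Cauchy--Schwarz inequality, $s(q,p)\leq s(1,p)$, with equality only if $q\equiv1\pmod p$. If $q'=1$, then (\ref{eqn:dedekind}) would force $p$ to divide $e$, contrary to (\ref{eqn:e}).
\end{proof}

In particular, applying the theorem to $K$ or its mirror image, we obtain the following for every non-trivial knot.
\begin{equation}
\label{eqn:congruence}
\mbox{If (\ref{eqn:main}) holds and } q\equiv q' \!\!\pmod p, \mbox{ then } q=q'.
\end{equation}

We turn to Theorem \ref{theorem:main}, and first treat the knots whose outer piece is a Seifert manifold. JSJ decompositions were applied to reflectively cosmetic surgeries on cables in \cite{it2}.

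\begin{proposition}
\label{prop:seifert}
Let $K$ be a non-trivial knot whose outer piece is not hyperbolic. If (\ref{eqn:main}) holds with $q,q'\geq C_0$, then $q=q'$ and $K$ is amphicheiral.
\end{proposition}

\begin{proof}
Torus knots are excluded by Theorem \ref{theorem:va}. Put $Y=S^3(K,p/q)$ and $Y'=S^3(K,-p/q')$.

We fiber each Seifert JSJ piece that occurs below over an orientable base, which can be done in only one way up to isotopy. An exceptional fiber has a Seifert invariant in $\Q/\Z$. The multiset of these invariants, each taken up to sign, is an invariant of the unoriented manifold.

Suppose that $K$ is composite. The JSJ pieces of $Y$ and $Y'$ are those of $E(K)$, with the outer piece filled. Their multisets therefore differ only in the entries of the two cores, which are exceptional fibers of orders $q$ and $q'$. Hence $q=q'$, and $K$ and its mirror image have the same $p/q$-surgery. Sorya \cite{sor} proved that every non-integral slope is characterizing for a composite knot. So $K$ is amphicheiral.

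Suppose that $K$ is a cable of a non-trivial knot $K_0$. After passing to the mirror image if necessary, the fiber slope $f$ is at least $2$. Put $a=|p-qf|$ and $a'=p+q'f$. Since $a'\geq3$, the JSJ pieces of $Y'$ are $P(-p/q')$ and those of $E(K_0)$. Thus $t(Y')=t(E(K_0))+1$.

We have $a\neq0$, because $q\geq2$. If $a=1$, then $Y$ is a surgery on $K_0$ with denominator $qw^2$, and Lemma \ref{lemma:count} gives $t(Y)<t(Y')$. So $a\geq2$. Then the JSJ tori of $E(K)$ are incompressible in $Y$ and cut it into hyperbolic and Seifert pieces. Since $t(Y)=t(Y')$, they are the JSJ tori of $Y$.

The two cores have Seifert invariants $\pm q/a$ and $\pm q'/a'$, and all other entries of the two multisets agree. Hence $a=a'$ and $q\equiv\pm q'\pmod a$. The first equality means $qf-p=p+q'f$, so
\[ 2p=(q-q')f,\qquad 2a=(q+q')f. \]
In particular $0<q-q'<q+q'\leq a$. The congruence now forces $q+q'=a$. Thus $f=2$ and $p=q-q'$, which contradicts (\ref{eqn:congruence}).
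\end{proof}

From now until the end of the proof of Proposition \ref{prop:homology}, we assume that the outer piece of $E(K)$ is hyperbolic and that (\ref{eqn:main}) holds with $q,q'\geq C_0$.

An \emph{$n$-chain} is an admissible manifold $X$ with boundary tori $T_1,\dots,T_n$ and three slopes $\sigma_j,\sigma'_j,\mu_j$ on each $T_j$, satisfying the following conditions.
\begin{enumerate}
\item[(C1)] For each $j$ there is a homeomorphism
\[ X(\sigma_1,\dots,\sigma_{j-1},*,\sigma'_{j+1},\dots,\sigma'_n)\to E(K) \]
that takes $\sigma_j,\sigma'_j,\mu_j$ to $p/q,-p/q',\infty$. For $j=n$ it preserves the orientation.
\item[(C2)] There is an orientation reversing homeomorphism
\[ g\colon X(\sigma_1,*,\dots,*)\to X(*,\dots,*,\sigma'_n) \]
that takes $T_{j+1}$ with its three slopes to $T_j$ with its three slopes, for $1\leq j<n$.
\end{enumerate}
The chain is \emph{closed} if $g$ can be chosen to take the filling solid torus onto the filling solid torus. By assumption $E(K)$ is a $1$-chain.

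The next lemma is what prevents the accumulation of errors.

\begin{lemma}
\label{lemma:bootstrap}
In an $n$-chain, suppose that $|\sigma_j|,|\sigma'_j|>7$ for all $j$. Then $|\sigma_j|,|\sigma'_j|\geq x_0$ for all $j$. For $n=1$ the conclusion holds without the hypothesis.
\end{lemma}

\begin{proof}
By (C1), the manifold $X(\sigma_1,\dots,\sigma_{j-1},\mu_j,\sigma'_{j+1},\dots,\sigma'_n)$ is $S^3$. By Lemma \ref{lemma:six} (i), one of these $n$ slopes has normalized length at most $7$, and it can only be $\mu_j$. Now (\ref{eqn:distance}) gives $|\sigma_j|\geq q/7\geq x_0$ and $|\sigma'_j|\geq q'/7\geq x_0$.
\end{proof}

\begin{proposition}
\label{prop:closed}
There is a closed chain.
\end{proposition}

\begin{proof}
Let $X$ be an $n$-chain with $|\sigma_j|,|\sigma'_j|\geq x_0$ for all $j$. Assuming that it is not closed, we construct an $(n+1)$-chain $X^+$ with the same property and with $\vol X^+\leq\vol X+2\varepsilon$.

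Put $N=X(\sigma_1,*,\dots,*)$ and $N'=X(*,\dots,*,\sigma'_n)$, and let $\gamma\subset N$ and $\gamma'\subset N'$ be the cores. Both manifolds are admissible. By Theorem \ref{theorem:HK} (i), the cores are geodesics of length at most $\ell$ in hyperbolic pieces.

We may assume that $g(\gamma)$ is also such a geodesic. If $N$ is a closed hyperbolic manifold, replace $g$ by the isometry homotopic to it. Otherwise $N$ is Haken. Then uniqueness of the JSJ decomposition, Mostow--Prasad rigidity and Waldhausen's theorem let us isotope $g$ to be an isometry on the hyperbolic pieces, outside small cusp neighborhoods.

Since $X$ is not closed, $g(\gamma)\neq\gamma'$, so these two geodesics are disjoint. Let $X^+$ be the exterior of $g(\gamma)\cup\gamma'$ in $N'$. It is also the exterior of $g(\gamma)$ in $X$. Theorem \ref{theorem:HK} (ii), applied to at most two pieces, shows that $X^+$ is admissible and that
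\begin{equation}
\label{eqn:vol}
\vol X^+\leq\vol N'+2\varepsilon\leq\vol X+2\varepsilon.
\end{equation}

Call the new boundary torus $T_0$. Let $\sigma_0,\sigma'_0,\mu_0$ be the images under $g$ of $\sigma_1,\sigma'_1,\mu_1$. Then $\sigma_0$ is the meridian of $g(\gamma)$, and
\begin{equation}
\label{eqn:twofillings}
X^+(\sigma_0,*,\dots,*)=X,\qquad X^+(*,\dots,*,\sigma'_n)=g(X).
\end{equation}
So the restriction of $g$ to $X$ verifies (C2) for $X^+$. Condition (C1) at $T_j$ with $j\geq1$ follows from the first equality. Condition (C1) at $T_0$ follows from the second equality and from (C1) for $X$ at $T_1$. Thus $X^+$ is an $(n+1)$-chain.

Let $\tau$ be one of the slopes $\sigma_j,\sigma'_j$ with $0\leq j\leq n$. By (\ref{eqn:twofillings}), one further filling turns $X^+(\tau)$ into a filling of $X$ along a slope of normalized length at least $x_0$. For $j\geq1$ we fill $\sigma_0$, and for $j=0$ we fill $\sigma'_n$. Theorem \ref{theorem:HK} (i) and (\ref{eqn:vol}) give
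\[ \vol X^+(\tau)\geq\vol X-\varepsilon\geq\vol X^+-3\varepsilon>\vol X^+-\delta. \]
By Lemma \ref{lemma:drop}, we have $|\tau|>7$ in $X^+$. Lemma \ref{lemma:bootstrap} improves this to $|\tau|\geq x_0$, as required.

We start this construction from $E(K)$, which is allowed by Lemma \ref{lemma:bootstrap}. After $k$ steps, Lemma \ref{lemma:six} (ii) gives
\[ \frac{\sqrt3}{4}(k+1)\leq\vol E(K)+2\varepsilon k. \]
Since $2\varepsilon<\sqrt3/4$, the construction stops, and it stops at a closed chain.
\end{proof}

\begin{proposition}
\label{prop:homology}
We have $q=q'$. Moreover, either $K$ is amphicheiral, or $p=1$ and $K$ is $q$-cyclic.
\end{proposition}

\begin{proof}
Let $X$ be a closed $n$-chain, and let $\varphi$ be the restriction of $g$ to $X$. It is an orientation reversing self-homeomorphism that permutes the boundary tori cyclically, with $\varphi(T_1)=T_n$ and $\varphi(\sigma_1)=\sigma'_n$. Hence $\psi=\varphi^n$ preserves each $T_j$ and takes the slope $\sigma_n$ to $\sigma'_n$. The torus $T_n$ lies in a hyperbolic piece, whose isometry group is finite. So $\psi_*$ has finite order on $H_1(T_n)$.

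Identify $X(\sigma_1,\dots,\sigma_{n-1},*)$ with $E(K)$ by (C1). Let $\mu,\lambda\in H_1(T_n)$ be the meridian and the longitude, and put
\[ \sigma=p\mu+q\lambda,\qquad \sigma'=p\mu-q'\lambda. \]
Then $\psi_*\sigma=\pm\sigma'$. For $x\in H_1(T_n)$ write $x_j=\varphi_*^{\,n-j}x\in H_1(T_j)$. This agrees with our notation for the slopes $\sigma_j$ and $\mu_j$, and $(\psi_*x)_j=\psi_*x_j$.

By (C1), $X$ is the exterior of an $n$-component link in $S^3$. So $M=H_1(X)$ is free abelian of rank $n$ and is generated by boundary classes. Filling all the $\sigma_j$ gives $S^3(K,p/q)$, hence
\begin{equation}
\label{eqn:homology}
M/\langle\sigma_1,\dots,\sigma_n\rangle\cong\Z/p.
\end{equation}

Suppose that $n$ is even. On $H_1(T_n)$ the map $\psi_*$ has determinant $1$ and finite order, and it is not $\pm1$. It therefore generates a ring $\mathcal{O}$ isomorphic to the Gaussian or Eisenstein integers. The same quadratic equation holds on every $H_1(T_j)$, and so on $M$. As $\mathcal{O}$ is a principal ideal domain, $H_1(T_n)=\mathcal{O}u$ for some $u$, and $M$ is a free $\mathcal{O}$-module of rank $n/2\geq1$.

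Write $\sigma=zu$ with $z\in\mathcal{O}$. Since $u,\psi_*u$ is a $\Z$-basis of $H_1(T_n)$, the norm of $z$ is
\[ \Delta(\sigma,\psi_*\sigma)=\Delta(\sigma,\sigma')=p(q+q'). \]
Each $\sigma_j=zu_j$ lies in $zM$. By (\ref{eqn:homology}), $\Z/p$ surjects onto $M/zM$, which has order $(p(q+q'))^{n/2}>p$. This is impossible.

So $n$ is odd. Then $\psi_*$ has determinant $-1$ and finite order on $H_1(T_n)$, so it is an involution. Let $\rho=\pm\psi_*$, with the sign chosen so that $\rho$ exchanges $\sigma$ and $\sigma'$. Since $\sigma-\sigma'=(q+q')\lambda$, we get
\[ \rho\lambda=-\lambda,\qquad p\,\rho\mu=p\mu+(q-q')\lambda. \]
Thus $p$ divides $q-q'$. By (\ref{eqn:congruence}) we have $q=q'$, and so $\rho\mu=\mu$.

Let $M^+$ and $M^-$ be the subgroups of $M$ generated by the $\mu_j$ and by the $\lambda_j$, respectively. They generate $M$, and $\rho$ acts on $M^\pm$ by $\pm1$. Since $M$ is torsion free, $M=M^+\oplus M^-$. As $\sigma_j=p\mu_j+q\lambda_j$, the relation (\ref{eqn:homology}) gives a surjection
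\[ \Z/p\to M^+/pM^+\oplus M^-/qM^-. \]
The integer $q$ is at least $2$ and is prime to $p$, so $M^-=0$. Then $M^+\cong\Z^n$, and $(\Z/p)^n$ is cyclic. Therefore $n=1$ or $p=1$.

Put $\Sigma=X(\mu_1,\dots,\mu_n)$, and let $L_j$ be the cores. Since $M=M^+$, the manifold $\Sigma$ is an integral homology sphere. Since each $\lambda_j$ vanishes in $M$, the linking numbers are zero and $\lambda_j$ is the longitude of $L_j$. The map $\varphi$ permutes the slopes $\mu_j$, because $\rho\mu=\mu$. So it extends to an orientation reversing homeomorphism of $\Sigma$ with $\varphi(L_{j+1})=L_j$. Such a homeomorphism changes the signs of slopes, and hence $\sigma_j$ is the slope $(-1)^{n-j}p/q$ on $L_j$.

If $n=1$, then $(\Sigma,L_1)=(S^3,K)$ and $K$ is amphicheiral. If $p=1$, then $K$ is $q$-cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Put $C=7C_0^2$. Suppose that (\ref{eqn:main}) holds and that $\max(q,q')\geq C$. Theorem \ref{theorem:floer} (ii) shows that $\min(q,q')\geq C_0$. The conclusion follows from Propositions \ref{prop:seifert} and \ref{prop:homology}.

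Conversely, an amphicheiral knot satisfies (\ref{eqn:main}) whenever $q=q'$. If $K$ is $q$-cyclic, then $S^3(K,1/q)$ is the surgery on $\Sigma$ with slope $(-1)^{n-j}/q$ on $L_j$ for every $j$. The map $\varphi$ carries it, reversing the orientation, to the surgery with the same slopes on $L_1,\dots,L_{n-1}$ and with slope $-(-1)^{n-1}/q=-1/q$ on $L_n$. This is $S^3(K,-1/q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:finite}]
Write $r=p/q$ and $r'=-p/q'$, and assume that $q\neq q'$. Theorem \ref{theorem:main} gives $q,q'<C$. Theorem \ref{theorem:floer} (ii) gives $p<36C^3$ and $q,q'\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:example}]
Lemma \ref{lemma:link} in the next section provides a link $L=L_1\cup L_2\cup L_3$ in $S^3$ with the following properties.
\begin{enumerate}
\item[(a)] Every two-component sublink of $L$ is trivial.
\item[(b)] An orientation reversing homeomorphism $\varphi$ of $S^3$ satisfies $\varphi(L_{j+1})=L_j$ for $j\in\Z/3$.
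\item[(c)] No homeomorphism of $S^3$ preserves $L_3$ and exchanges $L_1$ and $L_2$.
\end{enumerate}
By (a) and (c) the link $L$ is non-split, so $E(L)$ is irreducible with incompressible boundary.

Choose a hyperbolic knot $A$ that is invertible and amphicheiral, and whose exterior is not a JSJ piece of $E(L)$. There are infinitely many choices among the two-bridge knots with Conway notation $C(2k,2k)$.

Let $B=B_1\cup B_2\cup B_3$ be the Borromean rings. All gluings below exchange meridians and longitudes. Glue $E(A)$ to the torus of $B_3$ in $E(B)$, and call the result $Q$. Let $X$ be obtained from $E(L)$ by gluing a copy of $Q$, along the torus of $B_2$, to each boundary torus. So $\partial X$ consists of three copies of the torus of $B_1$.

Filling the torus of $B_1$ or of $B_2$ in $Q$ along its meridian gives the exterior of an unknot, with the same meridian and longitude on the remaining torus. Hence $X$ is the exterior of a link $\mathbb{L}=\mathbb{L}_1\cup\mathbb{L}_2\cup\mathbb{L}_3$ in $S^3$. By (a), its two-component sublinks are trivial.

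On any one boundary torus of $E(B)$, each of the four maps $\mu\mapsto\pm\mu$, $\lambda\mapsto\pm\lambda$ is induced by a symmetry of $B$ that preserves every component. Indeed, one can use the reflections in the three planes of $B$. The same is true for $E(A)$, and therefore for the torus of $B_2$ in $Q$. So $\varphi$ extends to $X$, and gives an orientation reversing symmetry of $\mathbb{L}$ that permutes the components cyclically.

Perform $1/q$-surgery on $\mathbb{L}_1$ and $-1/q$-surgery on $\mathbb{L}_2$. The result is $S^3$, and $\mathbb{L}_3$ becomes a $q$-cyclic knot $K$. We show that $K$ is not amphicheiral.

Let $W_\pm$ be the $\pm1/q$-filling of $E(B)$ on $B_1$. It is the exterior of a twisted Whitehead link. This is a non-trivial two-bridge link with linking number zero, so it is hyperbolic \cite{me}. Its Sato--Levine invariant has absolute value $q$. That invariant does not depend on the order or orientations of the components and changes sign under mirror image, so the link has no orientation reversing symmetry.

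The JSJ pieces of $E(K)$ are those of $E(L)$, the outer piece $E(B)$, the pieces $W_+$ and $W_-$, and three copies of $E(A)$ attached to $E(B)$, $W_+$ and $W_-$. In particular, infinitely many different knots $K$ arise as $A$ varies.

Suppose that $h$ is an orientation reversing homeomorphism of $(S^3,K)$. We may assume that it preserves the JSJ decomposition of $E(K)$. It preserves the outer piece and permutes the copies of $E(A)$. Hence it preserves $W_+\cup W_-$ and $E(L)$.

On each gluing torus, the meridian and the longitude are the two slopes that are null-homologous on one side of the torus in $S^3$. Since $h$ preserves the side that contains $K$, it respects meridians and longitudes. If $h(W_+)=W_+$, we get an orientation reversing symmetry of the twisted Whitehead link. If $h(W_+)=W_-$, we get a symmetry of $L$ that contradicts (c). So no such $h$ exists.
\end{proof}

Corollary \ref{corollary:ito} follows from Theorems \ref{theorem:main} and \ref{theorem:example}.

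\section{An $\mathfrak{sl}_2$ weight system computation}
\label{section:sl2}

It remains to construct the link used in the proof of Theorem \ref{theorem:example}. We use tree claspers \cite{ha} and the $\mathfrak{sl}_2$ weight system (see \cite{oh}).

For a $0$-framed three-component link $L$, color the $i$-th component by the irreducible representation $V_{n_i}$ of dimension $n_i$. Let $j(L)$ be the coefficient of $\hbar^{12}$ in the quantum $\mathfrak{sl}_2$ invariant at $e^{\hbar}$, regarded as a function of $n_1,n_2,n_3$. It does not depend on the orientations of the components. It is unchanged by mirror image, because $12$ is even. Permuting the components permutes the variables.

The invariant $j$ is of finite type, of degree at most $12$. Up to a non-zero constant, its weight system $W$ is the $\mathfrak{sl}_2$ weight system. For a function $F(n_1,n_2,n_3)$, let $F^{\mathrm{cyc}}$ be the sum of its three cyclic permutations.

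\begin{lemma}
\label{lemma:weight}
There is a tree Jacobi diagram $D$ of degree $12$ on three circles, with legs on every circle, such that $W(D)^{\mathrm{cyc}}$ is not invariant under the exchange of $n_1$ and $n_2$.
\end{lemma}

\begin{proof}
Let $D_0$ be the wheel with $12$ legs. Attach its first two legs to the first circle, the next four to the second circle and the last six to the third, in order.

The Casimir tensor $\Omega$ of the trace form acts on $\mathfrak{sl}_2\otimes V_n$ with eigenvalues $n-1$, $-2$, $-n-1$, of multiplicities $n+2$, $n$, $n-2$. By Schur's lemma, the partial trace of $\Omega^k$ over $V_n$ is the scalar
\[ c_k(n)=\frac{(n+2)(n-1)^k+n(-2)^k+(n-2)(-n-1)^k}{3}. \]
For even $k$ this is a polynomial of degree $k+1$.

Now $W(D_0)$ is a non-zero multiple of $c_2(n_1)c_4(n_2)c_6(n_3)$. So the top homogeneous part of $W(D_0)^{\mathrm{cyc}}$ contains $n_1^3n_2^5n_3^7$ and does not contain $n_1^5n_2^3n_3^7$. The STU relation at one leg writes $D_0$ as a difference of two trees, and at least one of them has the required property.
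\end{proof}

\begin{lemma}
\label{lemma:link}
There is a three-component link in $S^3$ with the properties (a), (b) and (c).
\end{lemma}

\begin{proof}
Let $\varphi(x,y,z)=(-y,-z,-x)$. This is an orientation reversing homeomorphism of $S^3=\mathbb{R}^3\cup\{\infty\}$ of order six. The group it generates acts freely off the axis $x=y=z$. The ellipse $B_3=\{x^2/4+y^2=1,\ z=0\}$ and its images $B_2=\varphi(B_3)$ and $B_1=\varphi(B_2)$ form the Borromean rings $B$, which miss the axis.

Take a simple tree clasper for $B$ that realizes the diagram $D$ of Lemma \ref{lemma:weight}. By general position, we may assume that it has a ball neighborhood $N$ whose six translates $\varphi^k(N)$ are disjoint. Surgery on the clasper replaces the tangle $B\cap N$ by another tangle with the same connections. Make this replacement in $N$, and transport it by $\varphi^k$ to each $\varphi^k(N)$. The resulting link $L$ satisfies (b).

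If one component is deleted, then a leaf of the clasper in each ball becomes trivial, and so all six replacements become trivial. Hence the two-component sublinks of $L$ are those of $B$. This proves (a).

By \cite{ha}, the replacement in $N$ changes $j$ by $\epsilon W(D)$. Here $\epsilon=\pm1$, and the change does not depend on the other replacements. Since $j$ is unchanged by mirror image, the replacement in $\varphi^k(N)$ changes $j$ by the same function with its variables cyclically permuted. Thus
\[ j(L)=j(B)+2\epsilon\,W(D)^{\mathrm{cyc}}. \]
Every permutation of the components of $B$ is realized by a homeomorphism, so $j(B)$ is symmetric in its variables. By Lemma \ref{lemma:weight}, $j(L)$ is not invariant under the exchange of $n_1$ and $n_2$. This proves (c).
\end{proof}

\begin{thebibliography}{DLM}
\bibitem[Ad]{ad} C. Adams, \emph{Volumes of $N$-cusped hyperbolic 3-manifolds}, J. London Math. Soc. 38 (1988).
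\bibitem[Ag]{ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).
\bibitem[BS]{bs} J. Baldwin and S. Sivek, \emph{Framed instanton homology and concordance}, J. Topol. 14 (2021).
\bibitem[BHW]{bhw} S. Bleiler, C. Hodgson and J. Weeks, \emph{Cosmetic surgery on knots}, Geom. Topol. Monogr. 2 (1999).
\bibitem[BL]{bl} S. Boyer and D. Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990).
\bibitem[Br]{br} W. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. 87 (1980).
\bibitem[Bu]{bu} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006).
\bibitem[DLM]{dlm} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.
\bibitem[FPS]{fps} D. Futer, J. Purcell and S. Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).
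\bibitem[Ga]{ga} F. Gainullin, \emph{The mapping cone formula in Heegaard Floer homology and Dehn surgery on knots in $S^3$}, Algebr. Geom. Topol. 17 (2017).
\bibitem[Go]{go} C. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).
\bibitem[Gr]{gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982).
\bibitem[Hab]{ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000).
\bibitem[Han]{han} J. Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, J. Eur. Math. Soc. 25 (2023).
\bibitem[HPW]{hpw} K. Hayden, L. Piccirillo and L. Wakelin, \emph{Dehn surgery functions are never injective}, preprint (2025).
\bibitem[HK]{hk} C. Hodgson and S. Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008).
\bibitem[IIS1]{iis1} K. Ichihara, T. Ito and T. Saito, \emph{Chirally cosmetic surgeries and Casson invariants}, arXiv:1707.00152.
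\bibitem[IIS2]{iis2} K. Ichihara, T. Ito and T. Saito, \emph{On constraints for knots to admit chirally cosmetic surgeries and their calculations}, arXiv:2112.04156.
\bibitem[It1]{it1} T. Ito, \emph{On LMO invariant constraints for cosmetic surgery and other surgery problems for knots in $S^3$}, arXiv:1704.01755.
\bibitem[It2]{it2} T. Ito, \emph{A note on chirally cosmetic surgery on cable knots}, arXiv:1905.06570.
\bibitem[It3]{it3} T. Ito, \emph{A non-torus positive 2-bridge knot does not admit chirally cosmetic surgeries}, arXiv:2311.02829.
\bibitem[La1]{la1} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem[La2]{la2} M. Lackenby, \emph{Every knot has characterising slopes}, Math. Ann. 374 (2019).
\bibitem[Me]{me} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).
\bibitem[NW]{nw} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).
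\bibitem[Oh]{oh} T. Ohtsuki, \emph{Quantum invariants}, World Scientific, 2002.
\bibitem[Op]{oai} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint (2026).
\bibitem[OS1]{os1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem[OS2]{os2} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).
\bibitem[RG]{rg} H. Rademacher and E. Grosswald, \emph{Dedekind sums}, Carus Math. Monogr. 16, 1972.
\bibitem[Re]{ren} Q. Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.
\bibitem[Som]{so} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981).
\bibitem[Sor]{sor} P. Sorya, \emph{Characterizing slopes for satellite knots}, Adv. Math. 450 (2024).
\bibitem[Th]{th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter 6.
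\bibitem[Va]{va} K. Varvarezos, \emph{Heegaard Floer homology and chirally cosmetic surgeries}, preprint (2021).
\end{thebibliography}

\end{document}
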